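\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\bg}{\mathrm{b}}
\newcommand{\en}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rr}{\mathbf{r}}

\title[Optimal shadow lines for non-Archimedean $\GL_n$]{Optimal Shadow Lines in the Representation Theory of $\GL_n$ over Local non-Archimedean Fields}
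\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a closed combinatorial formula for the socle of the representation $Z(\m)\times Z(\ml)$ of a general linear group over a local non-Archimedean field, for every multisegment $\m$ and every ladder $\ml$. The socle is read off from the turning points of a family of disjoint lattice paths that covers as many points of $\m$ as possible. This removes from a theorem of Fischer and Reibnegger both the permissibility condition and the assumption that $\m$ is a ladder. For two arbitrary ladders the formula becomes one explicit set of union-intersections, and its inverse extends their mixed Robinson--Schensted--Knuth construction to all multisegments.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $F$ be a local non-Archimedean field. Zelevinsky \cite{Ze80} labelled the irreducible representations of the groups $\GL_n(F)$ supported on one cuspidal line by multisegments, that is, by finite multisets of integer intervals. We write $Z(\m)$ for the representation with label $\m$, and $\times$ for normalised parabolic induction. If $\ml$ is a \emph{ladder}, then $Z(\m)\times Z(\ml)$ has exactly one irreducible subrepresentation, whose label we denote by $\soc(\m,\ml)$. The problem considered here is to read this label off directly from $\m$ and $\ml$.

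Lapid and M\'inguez \cite{LM16} determine $\soc(\m,\ml)$ by a recursion that repeatedly applies, and then inverts, a step of the M\oe glin--Waldspurger algorithm. They later obtained recursive procedures for larger classes of factors \cite{LM25,LM26}. Chan and Pattanayak \cite{CPa25} give algorithms for an essentially square-integrable factor. There is also a geometric answer: the socle corresponds to the generic extension \cite{AL25} of two irreducible components of Lusztig's nilpotent varieties. For ladders this is contained in \cite{LM25}, and Droschl \cite{Dr26} has recently proved it whenever one component is rigid. This answer expresses the label through generic ranks of matrices, and a combinatorial description of it is asked for in \cite{LM25}.

Closed combinatorial rules are known for special pairs. Gurevich \cite{Gu21} treated regular pairs of ladders. Gurevich and Lapid \cite{GL21} treated the pairs $(\m,\ml)$ produced by one step of the Robinson--Schensted--Knuth correspondence (RSK). The closest result to ours is that of Fischer and Reibnegger \cite[Theorem 4.1]{FiR26}: if $\m$ is a ladder too and the pair is \emph{permissible}, then $\soc(\m,\ml)$ arises from $\m+\ml$ by replacing certain matched pairs of segments by their union and intersection. They ask for such a rule for all pairs of ladders \cite[Remark 3.3]{FiR26} and, in their final remark, for a simple method when $\m$ is not a ladder. We answer both questions. Our rule has no hypothesis on $\m$ or on the relative position of $\m$ and $\ml$. Unlike the geometric description, it does not cover an arbitrary rigid second factor.

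\subsection{Optimal Shadow Lines}

Draw a segment $[x,y]$ as the point in row $x$ and column $y$. For each segment $[a,b]$ of $\ml$, draw a lattice path that starts at $(a,a-1)$, moves east and north, and finally runs north in column $b$. The paths must be pairwise disjoint. Among the families of paths that cover the largest number of points of $\m$, counted with multiplicity, there is a southeasternmost one. Call its east-to-north turns \emph{corners} and its north-to-east turns \emph{elbows}. Our main result, Theorem \ref{thm:main}, is
\[
\soc(\m,\ml)=\m+(\text{sum of the corners})-(\text{sum of the elbows}).
\]
Figure \ref{fig:run} shows an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.8em,y=1.8em,thick]
\foreach \c in {1.5,2.5,3.5,4.5,5.5,6.5} \draw[thin] (\c,0.5)--(\c,-4.5);
\foreach \r in {0.5,-0.5,-1.5,-2.5,-3.5,-4.5} \draw[thin] (1.5,\r)--(6.5,\r);
\foreach \c in {2,...,6} \node at (\c,-5) {$\c$};
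\foreach \r in {0,...,4} \node at (1,-\r) {$\r$};
\draw[blue,->] (2,-3)--(2,-2)--(4,-2)--(4,-1)--(5,-1)--(5,1);
\draw[blue,->] (3,-4)--(3,-3)--(5,-3)--(5,-2)--(6,-2)--(6,1);
\foreach \r/\c in {0/3,1/4,2/2,2/5,3/3} \draw[fill=white] (\c,-\r) circle (4pt);
\foreach \r/\c in {2/4,1/5,3/5,2/6} \fill (\c,-\r) circle (4pt);
\end{tikzpicture}
\caption{The paths for $\ml=[3,5]+[4,6]$ and the multisegment $\m$ drawn in white. The socle consists of the four black corners and the uncovered white point.}
\label{fig:run}
\end{figure}

When $\m$ is a ladder, each path has at most one elbow. The formula then becomes a single set of union-intersections, which two greedy scans locate (Corollary \ref{cor:ladders}).

The construction can be reversed by taking the \emph{northwesternmost} optimal family for the resulting multisegment. This decides whether a given $Z(\n)$ embeds in some $Z(\m)\times Z(\ml)$, and finds $\m$ (Theorem \ref{thm:inverse}). Viennot's shadow lines \cite{Vi77} are a special case, and so are the preimages given by the mixed RSK maps of \cite{FiR26}.

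The proof does not verify the Lapid--M\'inguez recursion. We deduce the formula from a statement about tensor products with a thin module over a quantum loop algebra of arbitrary type (Proposition \ref{prop:thin}).

Several ingredients have precedents. The path families are those in the $q$-character formula of Mukhin and Young \cite{MY12}. Frenkel--Reshetikhin \cite{FrR99} and Frenkel--Mukhin \cite{FM01} observed that $q$-characters record diagonal entries of $R$-matrices; what we add is that the poles of these entries locate the highest weight of the socle. Optimising over disjoint paths goes back to Greene \cite{Gr74} and, for the Zelevinsky involution, to Knight and Zelevinsky \cite{KZ96}. For $\ml=[a,a]$ our map is a crystal operator, and descriptions of those by an extremal maximiser are due to Reineke \cite{Re97} and Genz--Koshevoy--Schumann \cite{GKS21}. Related operators, defined through generic ranks, were introduced by Fei \cite{Fe23}.

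\subsection{Outline of the Paper}

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:constr} we construct a map $\Phi$ from lattice paths and evaluate it on pairs of ladders. Section \ref{sec:main} shows that $\Phi$ computes the socle. In Section \ref{sec:rsk} we invert $\Phi$ and compare the inverse with RSK.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multisegments}

A \emph{segment} is a non-empty integer interval $\Delta=[x,y]$, and we put $\bg(\Delta)=x$ and $\en(\Delta)=y$. We identify it with $(x,y)\in\Z^2$ in matrix coordinates, so $x$ grows southwards and $y$ eastwards. The \emph{level} of a point $(x,y)$ is $y-x+1$. Thus segments are the points of positive level. In formal sums, a point $[x,x-1]$ of level $0$ stands for $0$.

If $f$ is a finite $\Z$-linear combination of segments, $f(u)$ denotes the coefficient of the point $u$, with $f(u)=0$ on level $0$. A \emph{multisegment} is such a combination $\m$ with non-negative coefficients, and $|\m|$ is the sum of the lengths of its segments. We write $\Delta\le\Gamma$ if $\bg(\Delta)\le\bg(\Gamma)$ and $\en(\Delta)\le\en(\Gamma)$, and we extend $[x,y]^\vee=[-y,-x]$ additively.

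A \emph{ladder} is a multisegment
\[
\ml=\Gamma_1+\dots+\Gamma_k,\qquad \Gamma_i=[a_i,b_i],\qquad a_1<\dots<a_k,\quad b_1<\dots<b_k.
\]
This notation for $\ml$ is kept throughout. Our indices run from northwest to southeast, opposite to those of \cite{FiR26}.

\subsection{Representation Theory}

Fix an irreducible cuspidal representation $\rho$ of a general linear group over $F$. Let $Z([x,y])$ be the socle of $\rho|\det|^x\times\dots\times\rho|\det|^y$. For $\m=\Delta_1+\dots+\Delta_h$ with $\bg(\Delta_1)\ge\dots\ge\bg(\Delta_h)$, let $Z(\m)$ be the socle of $Z(\Delta_1)\times\dots\times Z(\Delta_h)$. These representations are irreducible \cite{Ze80}.

\begin{thm}[Lapid--M\'inguez]\label{thm:LM}
Let $\m$ be a multisegment and $\ml$ a ladder.
\begin{enumerate}[a)]
\item The socle of $Z(\m)\times Z(\ml)$ is irreducible, occurs once in its Jordan--H\"older series, and is isomorphic to the cosocle of $Z(\ml)\times Z(\m)$.
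\item Its label $\soc(\m,\ml)$ does not depend on $\rho$.
\item In the Grothendieck ring, $Z(\ml)=\det\bigl(Z([a_i,b_j])\bigr)_{i,j}$, where $Z([a,a-1])=1$ and $Z([a,b])=0$ for $b<a-1$.
\end{enumerate}
\end{thm}

For a) see \cite{LM16} and \cite[Section 4]{LM25}. Part b) holds because the recursion of \cite{LM16} does not involve $\rho$. Part c) is the main formula of \cite{LM14} after applying the Zelevinsky involution.

The image of a non-zero morphism $Z(\ml)\times Z(\m)\to Z(\m)\times Z(\ml)$ has socle and cosocle $Z(\soc(\m,\ml))$. Since this constituent occurs only once,
\begin{equation}\label{eq:image}
\text{every such morphism has image } Z(\soc(\m,\ml)).
\end{equation}

\subsection{Quantum Loop Algebras}

Let $q\in\C^\times$ not be a root of unity. Let $U$ be the quantum loop algebra of a complex simple Lie algebra with Cartan matrix $(C_{ij})$, with the conventions of \cite[Section 2]{FJMM17}. It has Drinfeld generators $x^\pm_{i,r}$, $h_{i,s}$, $k_i^{\pm1}$, and $q_i=q^{d_i}$ for the symmetrising integers $d_i$. All modules are finite-dimensional and of type $1$. We use the one-sided series
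\begin{gather*}
x_i^+(\xi)=\sum_{r\ge0}x^+_{i,r}\xi^r,\qquad x_i^-(\xi)=\sum_{r\ge1}x^-_{i,r}\xi^r,\\
\phi_i(\xi)=k_i\exp\Bigl((q_i-q_i^{-1})\sum_{s\ge1}h_{i,s}\xi^s\Bigr).
\end{gather*}
One of the defining relations is
\begin{equation}\label{eq:hx}
[h_{j,s},x^\pm_{i,r}]=\pm\tfrac1s[sC_{ji}]_{q_j}\,x^\pm_{i,r+s}.
\end{equation}
Taking $j=i$ and $s=1$ shows that, on any module, the operators $x^\pm_{i,r}$ with $r\in\Z$ satisfy a linear recurrence in $r$ with constant coefficients. Hence those with $r\ge1$ span them all, and $x_i^\pm(\xi)$ acts by a rational function of $\xi$.

We need three standard facts.

\smallskip\noindent\textbf{$q$-characters} \cite{FrR99,FM01}. A module $V$ is the direct sum of the joint generalised eigenspaces $V_\mu$ of the $\phi_i(\xi)$. They are indexed by Laurent monomials $\mu=\prod Y_{i,c}^{\mu_{i,c}}$ with $c\in\C^\times$, the eigenvalue of $\phi_i(\xi)$ being
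\begin{equation}\label{eq:psi}
\psi^\mu_i(\xi)=\prod_c\Bigl(q_i\,\frac{1-cq_i^{-1}\xi}{1-cq_i\xi}\Bigr)^{\mu_{i,c}}.
\end{equation}
The map $\chi_q(V)=\sum_\mu\dim(V_\mu)\,\mu$ is a ring homomorphism on the Grothendieck ring. We call $V$ \emph{thin} if $\dim V_\mu\le1$ for all $\mu$.

Let $A_{i,c}$ be the monomial whose weight is the $i$-th simple root and whose $h_{j,s}$-eigenvalue is $c^s[sC_{ji}]_{q_j}/s$. The $A_{i,c}$ are multiplicatively independent, and we write $\mu\le\nu$ if $\nu\mu^{-1}$ is a product of them. A simple module $V=L(M)$ is determined by its highest monomial $M$, and all its monomials are $\le M$. The space $V_M$ is a line and is the joint kernel of the $x^+_{i,r}$. It generates $V$ under the $x^-_{i,r}$.

\smallskip\noindent\textbf{The coproduct} \cite{Da98}, see also \cite[Section 2]{Ch02}. Grade $U$ by $\deg x^\pm_{i,r}=\pm1$ and $\deg h_{i,s}=\deg k_i=0$. Modulo $U_{<0}\otimes U_{>0}$, the coproduct satisfies
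\begin{equation}\label{eq:cop}
\begin{aligned}
\phi_i(\xi)&\mapsto\phi_i(\xi)\otimes\phi_i(\xi),\\
x_i^+(\xi)&\mapsto x_i^+(\xi)\otimes1+\phi_i(\xi)\otimes x_i^+(\xi),\\
x_i^-(\xi)&\mapsto x_i^-(\xi)\otimes\phi_i(\xi)+1\otimes x_i^-(\xi).
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{The $R$-matrix}, see \cite[Section 1]{He17}. For $z\in\C^\times$ let $W(z)$ be the twist of $W$ by $x^\pm_{i,r}\mapsto z^rx^\pm_{i,r}$, $h_{i,s}\mapsto z^sh_{i,s}$. For simple $V,W$ there is a linear map $R(z)\colon W(z)\otimes V\to V\otimes W(z)$ that is rational in $z$, is $U$-linear away from its poles, and sends $w\otimes v$ to $v\otimes w$ for highest weight vectors $v,w$. If $\kappa\ge0$ is its pole order at $z=1$, then
\[
\rr=\lim_{z\to1}(z-1)^\kappa R(z)\colon W\otimes V\to V\otimes W
\]
is a non-zero homomorphism.

\smallskip
For $\mathfrak{sl}_N$ we have $A_{d,c}=Y_{d,cq}Y_{d,cq^{-1}}Y_{d-1,c}^{-1}Y_{d+1,c}^{-1}$, where $Y_{0,c}=Y_{N,c}=1$. For points of level between $0$ and $N$ put
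\[
Y^{[x,y]}=Y_{y-x+1,\;q^{-x-y}},
\]
and extend this by $Y^{f+g}=Y^fY^g$. Taking Iwahori invariants \cite{Bo76} and then applying quantum affine Schur--Weyl duality \cite[Sections 4 and 7]{CP96} gives the following.

\begin{thm}[Borel, Chari--Pressley]\label{thm:SW}
Let $\rho$ be the trivial character of $F^\times$, let $q$ be the positive square root of the order of the residue field, and let $U$ belong to $\mathfrak{sl}_N$. For $n<N$ there is an exact, fully faithful functor $\cF$ from the finite length representations of $\GL_n(F)$ with all constituents of the form $Z(\m)$ to $U$-modules. In total degree less than $N$ it satisfies
\[
\cF(\pi_1\times\pi_2)\cong\cF(\pi_1)\otimes\cF(\pi_2),\qquad \cF(Z(\m))\cong L(Y^\m).
\]
\end{thm}

\begin{rmk}
Versions of this functor differ by involutions of the affine Hecke algebra and by a shift of the spectral parameter. Ours preserves the order of the factors and sends each $Z(\Delta)$ to a fundamental module. The sign in $q^{-x-y}$ is then forced by $Z([0,1])\subset Z([0,0])\times Z([1,1])$. Indeed, by \eqref{eq:cop}, the module $L(Y_{1,c})\otimes L(Y_{1,c'})$ contains a second fundamental module exactly when $c=q^2c'$.
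\end{rmk}

\section{Combinatorial Construction}\label{sec:constr}

In this section we attach a multisegment $\Phi(\m,\ml)$ to every multisegment $\m$ and ladder $\ml$. No representation theory is involved.

\subsection{Optimal Families}

\begin{defi}
A \emph{path of type} $[a,b]$ is an infinite lattice path that starts at $(a,a-1)$, has east steps $(0,1)$ and north steps $(-1,0)$, and eventually stays in column $b$. A \emph{corner} of the path is a point entered by an east step and left by a north step. An \emph{elbow} is a point entered by a north step and left by an east step.

A \emph{family of type} $\ml$ is a tuple $P=(P_1,\dots,P_k)$ of paths without common points, where $P_i$ has type $\Gamma_i$. For a path or a family we put
\[
\partial P=\sum_{u\text{ corner of }P}u-\sum_{u\text{ elbow of }P}u .
\]
\end{defi}

The type is always $\ml$ unless stated otherwise. Telescoping along the horizontal runs gives
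\begin{equation}\label{eq:steps}
\partial P=\sum_{\text{east steps }(x,y-1)\to(x,y)\text{ of }P}\bigl([x,y]-[x,y-1]\bigr).
\end{equation}

A path $p$ has exactly one point on each level $d\ge0$, and we write $p(d)$ for its column. So paths of type $[a,b]$ are the sequences that start at $a-1$, have increments in $\{0,1\}$ and stabilise at $b$. Disjointness means $P_1(d)<\dots<P_k(d)$ for all $d$.

We compare paths pointwise, and write $P\le Q$ if $P_i\le Q_i$ for all $i$. Thus greater means further southeast. In terms of $\eta_P(d,y)=\#\{i: P_i(d)\le y\}$,
\begin{equation}\label{eq:eta}
P\le Q\iff\eta_P\ge\eta_Q .
\end{equation}
The greatest family consists of the \emph{hooks} $H_i(d)=\min(a_i-1+d,\,b_i)$, and $\partial H=\ml$. Only finitely many families lie above a given one.

For a $\Z$-linear combination $f$ of segments, let $f(P)$ be the sum of $f(u)$ over all points $u$ of $P$. We call $P$ \emph{$f$-optimal} if it maximises $f(P)$. Optimal families exist, since $f(P)$ takes finitely many values.

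\begin{lem}\label{lem:opt}
Let $\m$ be a multisegment.
\begin{enumerate}[a)]
\item The $\m$-optimal families are closed under pointwise maximum and minimum, and there is a greatest one.
\item Every elbow of the greatest $\m$-optimal family is a segment of $\m$.
\item If there is a least $\m$-optimal family, each of its corners is a segment of $\m$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The pointwise maximum $P\vee Q$ and minimum $P\wedge Q$ of two families are families, and $\m(P\vee Q)+\m(P\wedge Q)=\m(P)+\m(Q)$. So both are optimal if $P$ and $Q$ are. A maximal optimal family exists, and is therefore the greatest.

b) Let $u$ be an elbow of the greatest optimal family $P$, and let $\mathbf e=(1,1)$. Replacing $u$ by $u+\mathbf e$ turns its path into another path of the same type. The western and northern neighbours of $u+\mathbf e$ lie on the path through $u$. So if $u+\mathbf e$ lies on $P$, it is an elbow of another path.

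Let $s\ge1$ be minimal with $u+s\mathbf e\notin P$. Then $u,u+\mathbf e,\dots,u+(s-1)\mathbf e$ are elbows of different paths. Moving them all by $\mathbf e$ gives a family $P'>P$ with
\[
\m(P')=\m(P)-\m(u)+\m(u+s\mathbf e).
\]
Since $P'$ is not optimal, $\m(u)>0$.

c) This is the same argument with corners and $-\mathbf e$.
\end{proof}

\begin{defi}
Let $P$ be the greatest $\m$-optimal family of type $\ml$. We set
\[
\Phi(\m,\ml)=\m+\partial P .
\]
\end{defi}

By Lemma \ref{lem:opt} b) this is a multisegment, and by \eqref{eq:steps} its total length is $|\m|+|\ml|$. Every horizontal run of $P$ begins at a starting point or at an elbow, so all east steps lie in rows occupied by $\m+\ml$. Hence $P$ can be found within a finite grid.

\begin{ex}\label{ex:run}
Let $\m=[0,3]+[1,4]+[2,2]+[2,5]+[3,3]$ and $\ml=[3,5]+[4,6]$. No path contains two of the points $[0,3],[1,4],[2,5]$, so a family covers at most four points of $\m$. To cover four, $P_1$ must contain $[2,2]$, $P_2$ must contain $[3,3]$, and each must contain one of the other three points. The greatest such family is drawn in Figure \ref{fig:run}. Thus
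\[
\Phi(\m,\ml)=[0,3]+[1,5]+[2,4]+[2,6]+[3,5].
\]
\end{ex}

\subsection{Pairs of Ladders}

Now let $\m=\Delta_1+\dots+\Delta_h$ also be a ladder, indexed from northwest to southeast. Write $\Delta\lhd\Gamma$ if $\Delta\le\Gamma$ and $\bg(\Gamma)\le\en(\Delta)+1$. The second condition says that $\Delta\cup\Gamma$ is a segment. A \emph{matching} of size $\nu$ is a sequence of pairs $(j_t,i_t)_{t=1}^\nu$ with
\[
j_1<\dots<j_\nu,\qquad i_1<\dots<i_\nu,\qquad \Delta_{j_t}\lhd\Gamma_{i_t}\ \text{ for all }t.
\]

Consider the following two scans. They resemble the two matching rules of \cite{FiR26}, but each runs over the whole pair and may skip segments.
\begin{itemize}
\item \emph{Forward scan.} For $j=1,\dots,h$, select the first $\Gamma_i$ with $\Delta_j\lhd\Gamma_i$ that comes after all segments selected so far, if there is one.
\item \emph{Backward scan.} For $i=k,\dots,1$, select the last $\Delta_j$ with $\Delta_j\lhd\Gamma_i$ that comes before all segments selected so far, if there is one.
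\end{itemize}

\begin{lem}\label{lem:tight}
Among the matchings of maximal size there is one, called \emph{tight}, in which every $j_t$ is as large and every $i_t$ as small as possible. Its segments $\Gamma_{i_t}$ are those selected by the forward scan, and its segments $\Delta_{j_t}$ are those selected by the backward scan.
\end{lem}

\begin{proof}
Let $(j_t,i_t)$ and $(j'_t,i'_t)$ be matchings of maximal size. We cannot have both $j_t<j'_t$ and $i_t<i'_t$. Otherwise the first $t$ pairs of the first matching, followed by the pairs of the second from the $t$-th on, would form a larger matching. The same holds with the roles exchanged. Hence $(\max(j_t,j'_t),\min(i_t,i'_t))$ is one of the two $t$-th pairs, and these pairs form a matching. This proves the first claim.

The forward scan produces a matching $(j^*_t,i^*_t)$. Let $(j_t,i_t)$ be any matching. We show by induction on $t$ that the scan produces a $t$-th pair, with $j^*_t\le j_t$ and $i^*_t\le i_t$. The pair $(j_t,i_t)$ is still available after $t-1$ selections, so $j^*_t$ exists and $j^*_t\le j_t$. If $i_t<i^*_t$, then
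\[
\Delta_{j^*_t}\le\Delta_{j_t}\le\Gamma_{i_t}\quad\text{and}\quad\bg(\Gamma_{i_t})<\bg(\Gamma_{i^*_t})\le\en(\Delta_{j^*_t})+1,
\]
so the scan would have preferred $\Gamma_{i_t}$. Thus the forward scan has maximal size and minimal $i_t$. The backward scan is symmetric, since $\Delta\lhd\Gamma$ is equivalent to $\Gamma^\vee\lhd\Delta^\vee$.
\end{proof}

\begin{prop}\label{prop:ladders}
If $\m$ is a ladder, $\Phi(\m,\ml)$ is obtained from $\m+\ml$ by replacing $\Delta_j+\Gamma_i$ with $\Delta_j\cup\Gamma_i+\Delta_j\cap\Gamma_i$ for each pair $(j,i)$ of the tight matching.
\end{prop}

\begin{proof}
Let $(j_t,i_t)_{t=1}^\nu$ be the tight matching. Put $g_j(d)=\max(\en(\Delta_j),\,\bg(\Delta_j)-1+d)$, so that $g_1<\dots<g_h$ at every $d$. A path $p$ through $\Delta_j$ satisfies $p\le g_j$, with equality on the level of $\Delta_j$. Evaluating on that level shows:
\begin{equation}\label{eq:mono}
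\text{if $p\le p'$ pass through $\Delta_j$ and $\Delta_{j'}$ respectively, then $j\le j'$.}
\end{equation}
In particular a path contains at most one point of $\m$. If a path of type $\Gamma_i$ contains $\Delta_j$, then $\Delta_j\lhd\Gamma_i$. So the points of $\m$ on a family $P$ define a matching, and $\m(P)\le\nu$.

If $\Delta_j\lhd\Gamma_i$, then $\min(H_i,g_j)$ is the greatest path of type $\Gamma_i$ through $\Delta_j$. Let $Q_i$ be this path if $(j,i)$ belongs to the tight matching, and let $Q_i=H_i$ if $i$ is unmatched. We claim that $Q_{i-1}(d)<Q_i(d)$ for all $d$. This is clear if $i$ is unmatched or if both indices are matched. Suppose $i$ is matched to $j$ and $i-1$ is unmatched. Then $\Delta_j\not\le\Gamma_{i-1}$, since otherwise $(j,i)$ could be replaced by $(j,i-1)$. Hence $H_{i-1}(d)<g_j(d)$ for all $d$, and the claim follows.

So $Q$ is a family with $\m(Q)=\nu$. It is optimal, and its unmatched hooks contain no point of $\m$. Let $P\ge Q$ be optimal. Then $P_i=H_i$ for unmatched $i$, so each $P_{i_t}$ contains a point $\Delta_{j'_t}$. Tightness gives $j'_t\le j_t$, and \eqref{eq:mono} gives $j'_t\ge j_t$. Therefore $P_{i_t}\le Q_{i_t}$, and $P=Q$.

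Thus $Q$ is the greatest optimal family. By \eqref{eq:steps}, $\partial Q_i=\Delta_j\cap\Gamma_i+\Delta_j\cup\Gamma_i-\Delta_j$ for a matched pair $(j,i)$, and $\partial Q_i=\Gamma_i$ for unmatched $i$.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{thm}\label{thm:main}
For every multisegment $\m$ and every ladder $\ml$,
\[
\soc\bigl(Z(\m)\times Z(\ml)\bigr)=Z\bigl(\Phi(\m,\ml)\bigr).
\]
\end{thm}

With Lemma \ref{lem:tight} and Proposition \ref{prop:ladders}, this gives the following.

\begin{cor}\label{cor:ladders}
Let $\m,\ml$ be arbitrary ladders. Pair the segments selected by the backward scan with those selected by the forward scan, both taken from northwest to southeast. Then $\soc(\m,\ml)$ is obtained from $\m+\ml$ by union-intersection of these pairs.
\end{cor}

\begin{ex}
Let $\m=[0,1]+[1,2]+[4,5]$ and $\ml=[2,4]+[5,6]+[6,7]$. This pair is not permissible, because the rule of \cite{FiR26} matches $[1,2]$ with $[5,6]$, whose union is not a segment. The forward scan selects $[2,4]$ and $[5,6]$, and the backward scan selects $[4,5]$ and $[1,2]$. Hence
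\[
\soc(\m,\ml)=[0,1]+\bigl([1,4]+[2,2]\bigr)+\bigl([4,6]+[5,5]\bigr)+[6,7].
\]
\end{ex}

We prepare the proof of Theorem \ref{thm:main} over a quantum loop algebra $U$ of any type. Let $V=L(M)$ and $W=L(M')$ be simple, with $W$ thin. Choose a highest weight vector $v\in V$, and a basis vector $w_\mu\in W_\mu$ for each monomial $\mu$ of $W$. The \emph{score} of $\mu=M'\prod A_{i,c}^{-n_{i,c}}$ is
\[
s_M(\mu)=\sum_{i,c}n_{i,c}\bigl(M_{i,cq_i}-M_{i,cq_i^{-1}}\bigr).
\]

Put $V^0=\C v$ and $V^{j+1}=\sum_{i,r}x^-_{i,r}V^j$, so that $V=\bigoplus_{j\ge0}V^j$. Define
\[
\iota\colon W\to W\otimes V,\qquad \pr\colon V\otimes W\to W
\]
by $\iota(w)=w\otimes v$, $\pr(v\otimes w)=w$, and $\pr(V^j\otimes W)=0$ for $j>0$.

\begin{lem}\label{lem:top}
\leavevmode
\begin{enumerate}[a)]
\item $W\otimes V=\iota(W)+\sum_{i,r}x^-_{i,r}(W\otimes V)$.
\item If $0\ne\omega\in V\otimes W$ is killed by all $x^+_{i,r}$, then $\pr(\omega)\ne0$.
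\end{enumerate}
\end{lem}

\begin{proof}
a) For $v'\in V^j$ and $r\ge1$, \eqref{eq:cop} gives
\[
x^-_{i,r}(w\otimes v')\in w\otimes x^-_{i,r}v'+W\otimes(V^0+\dots+V^j).
\]
By induction on $j$, the right-hand side of a) contains every $W\otimes V^j$.

b) Let $j$ be minimal such that the component $\omega_j$ of $\omega$ in $V^j\otimes W$ is non-zero, and suppose $j>0$. By \eqref{eq:cop}, for $r\ge0$ the component of $x^+_{i,r}\omega$ in $V^{j-1}\otimes W$ is $(x^+_{i,r}\otimes1)\omega_j$. All these vanish, so $\omega_j\in v\otimes W$, a contradiction.
\end{proof}

The next lemma is a form of the computation of diagonal entries in \cite{FrR99,FM01}. We include a direct proof.

\begin{lem}\label{lem:diag}
For each monomial $\mu$ of $W$ we have $\pr R(z)\iota(w_\mu)=t_\mu(z)w_\mu$, where $(z-1)^{s_M(\mu)}t_\mu(z)$ is regular and non-zero at $z=1$.
\end{lem}

\begin{proof}
Write $\psi_i=\psi_i^M$. We have $U_{>0}v=0$ and $\pr(U_{<0}V\otimes W)=0$. So for the actions on $W(z)\otimes V$ and $V\otimes W(z)$, \eqref{eq:cop} gives
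\begin{align}
\phi_i(\xi)\,\iota&=\psi_i(\xi)\,\iota\,\phi_i(z\xi),&
\pr\,\phi_i(\xi)&=\psi_i(\xi)\,\phi_i(z\xi)\pr,\label{eq:phi}\\
x^-_i(\xi)\,\iota(w)&=\psi_i(\xi)\,\iota\bigl(x^-_i(z\xi)w\bigr)+w\otimes x^-_i(\xi)v,&
\pr\,x^-_i(\xi)&=x^-_i(z\xi)\pr.\label{eq:xminus}
\end{align}
By \eqref{eq:phi}, $\pr R(z)\iota$ commutes with the $\phi_i(\xi)$ on $W$. Since $W$ is thin, it is diagonal in the basis $w_\mu$, with rational entries $t_\mu(z)$. The normalisation of $R(z)$ gives $t_{M'}=1$. We proceed by descending induction on the weight.

Let $\mu\ne M'$. There are a monomial $\nu$ of $W$ and an index $i$ such that the coefficients $\beta_r$ of $w_\mu$ in $x^-_{i,r}w_\nu$, for $r\in\Z$, do not all vanish. Let $h_{j,s}(\mu)$ be the eigenvalue of $h_{j,s}$ on $w_\mu$, for $s\ge1$. Then \eqref{eq:hx} reads
\[
\bigl(h_{j,s}(\nu)-h_{j,s}(\mu)\bigr)\beta_r=\tfrac1s[sC_{ji}]_{q_j}\,\beta_{r+s}.
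\]
The case $j=i$, $s=1$ shows that $\beta_r=\beta_0c^r$ with $\beta_0,c\ne0$. The remaining cases then give $\mu=\nu A_{i,c}^{-1}$.

Apply $\pr R(z)$ to the first identity of \eqref{eq:xminus} with $w=w_\nu$, use the second, and take the coefficient of $w_\mu$. This shows that
\[
\beta_0\,\frac{cz\xi}{1-cz\xi}\,\bigl(t_\nu(z)-\psi_i(\xi)t_\mu(z)\bigr)
\]
is the coefficient of $w_\mu$ in $\pr R(z)\bigl(w_\nu\otimes x^-_i(\xi)v\bigr)$. The rational functions $x_i^-(\xi)v$ and $\psi_i(\xi)$ do not depend on $z$. For all but finitely many $z$ they are therefore regular at $\xi=(cz)^{-1}$, and taking the residue there gives
\[
t_\nu(z)=\psi_i\bigl((cz)^{-1}\bigr)\,t_\mu(z).
\]
By \eqref{eq:psi}, the order of vanishing of $\psi_i((cz)^{-1})$ at $z=1$ is $M_{i,cq_i}-M_{i,cq_i^{-1}}$. This equals $s_M(\mu)-s_M(\nu)$, which completes the induction.
\end{proof}

\begin{prop}\label{prop:thin}
Let $V=L(M)$ be simple, let $W$ be simple and thin, and assume that the image $S$ of $\rr\colon W\otimes V\to V\otimes W$ is simple. Then the monomials of $W$ of maximal score have a greatest element $\mu_0$, and
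\[
S\cong L(M\mu_0),\qquad \kappa=s_M(\mu_0).
\]
\end{prop}

\begin{proof}
We have $\pr\rr\,\iota(w_\mu)=\lim_{z\to1}(z-1)^\kappa t_\mu(z)\,w_\mu$. So Lemma \ref{lem:diag} gives $s_M(\mu)\le\kappa$, with equality if and only if $\pr\rr\,\iota(w_\mu)\ne0$. By \eqref{eq:phi} at $z=1$, we also have $\rr\,\iota(w_\mu)\in S_{M\mu}$.

Lemma \ref{lem:top} a) gives $S=\rr\,\iota(W)+\sum x^-_{i,r}S$. The second summand is the sum of all weight spaces of $S$ except the highest. Hence one of the weight vectors $\rr\,\iota(w_\mu)$, say for $\mu=\mu_0$, is a highest weight vector, and $S\cong L(M\mu_0)$. By Lemma \ref{lem:top} b) this vector is not killed by $\pr$. So $s_M(\mu_0)=\kappa$ is the maximal score.

If $\mu$ is any monomial of score $\kappa$, then $\rr\,\iota(w_\mu)\ne0$. Thus $M\mu$ is a monomial of $L(M\mu_0)$, and $\mu\le\mu_0$.
\end{proof}

It remains to translate scores into paths. We return to the setting of Theorem \ref{thm:SW}. Let $\ml\ne0$ be a ladder, and take $N$ larger than $|\m|+|\ml|$ and than $b_k-a_1+1$. Let $\mathcal P_N$ be the set of families with $P_i(N)=b_i$ for all $i$. The $q$-character below is the type $A$ path formula of \cite{MY12}, which we rederive in our coordinates.

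\begin{lem}\label{lem:paths}
The module $W=\cF(Z(\ml))$ is thin, and $P\mapsto Y^{\partial P}$ is an isomorphism of ordered sets from $\mathcal P_N$ to the monomials of $W$. For $M=Y^\m$ we have
\[
s_M(Y^{\partial P})=\m(P)-\m(H).
\]
\end{lem}

\begin{proof}
For a segment $[a,b]$ of length less than $N$, the $q$-character of the fundamental module $L(Y^{[a,b]})$ is $\sum_pY^{\partial p}$, summed over the paths of type $[a,b]$ with $p(N)=b$. This is the sum over one-column tableaux of \cite{FrR99}, the entries of the tableau being the levels at which the east steps end.

By \eqref{eq:steps}, $Y^{\partial p}$ is a product of weights attached to steps. The same generating function of paths from $(a,a-1)$ to column $b$ on level $N$ equals $1$ for $b=a-1$ and $0$ for $b<a-1$. Apply $\chi_q\circ\cF$ to Theorem \ref{thm:LM} c). Disjoint paths keep their order, so the Lindstr\"om--Gessel--Viennot lemma gives
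\[
\chi_q(W)=\sum_{P\in\mathcal P_N}Y^{\partial P}.
\]

Each path of $P$ arises from its hook by repeatedly moving a corner $(x+1,y+1)$ to $(x,y)$, on levels $d=y-x+1$ with $1\le d<N$. By \eqref{eq:steps}, such a move adds
\[
[x,y+1]+[x+1,y]-[x,y]-[x+1,y+1]
\]
to $\partial p$. So it multiplies $Y^{\partial p}$ by $A_{d,c}^{-1}$, where $c=q^{-x-y-1}$. It changes $\m(p)$ by
\[
\m(x,y)-\m(x+1,y+1)=M_{d,cq}-M_{d,cq^{-1}}.
\]
Summing over all moves proves the formula for the score.

The move to $(x,y)$ occurs once for each $i$ with $P_i(d)\le y<H_i(d)$. Hence the exponent of $A_{d,c}^{-1}$ in $Y^{\partial P}/Y^\ml$ is $\eta_P(d,y)-\eta_H(d,y)$. By \eqref{eq:eta}, $P\le Q$ is equivalent to $Y^{\partial P}\le Y^{\partial Q}$. In particular the monomials are distinct, so $W$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\ml=0$ is trivial. By Theorem \ref{thm:LM} b) we may take $\rho$ to be the trivial character of $F^\times$. Choose $N$ as above, and put $V=\cF(Z(\m))=L(Y^\m)$ and $W=\cF(Z(\ml))$.

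Since $\cF$ is fully faithful, $\rr$ comes from a non-zero morphism $Z(\ml)\times Z(\m)\to Z(\m)\times Z(\ml)$. By exactness and \eqref{eq:image}, the image of $\rr$ is the simple module $L(Y^{\soc(\m,\ml)})$.

Let $P$ be the greatest $\m$-optimal family. Its corners are segments of $\Phi(\m,\ml)$, so their levels are less than $N$, and $P\in\mathcal P_N$. By Lemma \ref{lem:paths}, $Y^{\partial P}$ is the greatest monomial of $W$ of maximal score. Proposition \ref{prop:thin} now gives
\[
Y^{\soc(\m,\ml)}=Y^\m\,Y^{\partial P}=Y^{\Phi(\m,\ml)}.
\]
Both multisegments consist of segments of length less than $N$, so they are equal.
\end{proof}

\begin{rmk}
Passing to contragredients gives the socle in the other order:
\[
\soc\bigl(Z(\ml)\times Z(\m)\bigr)=Z\bigl(\Phi(\m^\vee,\ml^\vee)^\vee\bigr).
\]
By \cite[Theorem 6.5]{LM25}, the label $\soc(\m,\ml)$ is also that of the generic extension $\m*\ml$ of \cite{AL25}. So $\Phi$ is a closed formula for that operation when the second factor is a ladder.
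\end{rmk}

\section{Relation to RSK}\label{sec:rsk}

We now determine all pairs $(\m,\ml)$ with a prescribed socle.

\begin{thm}\label{thm:inverse}
For a multisegment $\n$ and a ladder $\ml$, the following are equivalent.
\begin{enumerate}[i)]
\item $Z(\n)$ embeds in $Z(\m)\times Z(\ml)$ for some multisegment $\m$.
\item There is a least $\n$-optimal family $Q$ of type $\ml$.
\item No $\n$-optimal family of type $\ml$ has an east step strictly north of all points of $\n$.
\end{enumerate}
In this case $\m$ is unique, and $\m=\n-\partial Q$.
\end{thm}

\subsection{Reversing the Construction}

The theorem rests on a combinatorial symmetry. Its proof uses the superposition of two dimer configurations and a sign count of the kind found in \cite{GK13}.

\begin{lem}\label{lem:reverse}
Let $f$ be a $\Z$-linear combination of segments. A family $P$ is the greatest $f$-optimal family if and only if it is the least $(f+\partial P)$-optimal family.
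\end{lem}

\begin{proof}
Replace each point $u$ of level $\ge0$ by an edge $u^-\to u^+$, and each possible step $u\to u'$ by an edge $u^+\to u'^-$. Draw this graph as part of the regular hexagonal tiling. The edges $u^-\to u^+$ point straight up, and those of one level form a horizontal row with columns increasing to the right. East steps point up and to the right, and north steps up and to the left. Families become systems of vertex-disjoint directed paths.

Let $Q$ be another family. Take the edges used by exactly one of $P$ and $Q$, and reverse those of $P$. There are finitely many, and in-degree equals out-degree at each vertex. All degrees in the tiling are at most $3$, so these edges form vertex-disjoint simple directed cycles. Call a cycle arising in this way from some $Q$ a \emph{cycle of $P$}.

Exchanging the edges along just one such cycle $\gamma$ gives a flow with values in $\{0,1\}$ that has the same sources and tails as $P$. Every vertex has at most one incoming or at most one outgoing edge, so this flow is again a family $P^\gamma$. For the indicator functions of the point sets we have
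\begin{equation}\label{eq:sum}
1_Q-1_P=\sum_\gamma\bigl(1_{P^\gamma}-1_P\bigr).
\end{equation}
Put $\varepsilon(\gamma)=1$ if $\gamma$ runs counterclockwise and $\varepsilon(\gamma)=-1$ otherwise. Write $\delta_f(\gamma)=f(P^\gamma)-f(P)$.

\emph{Step 1: optimality in terms of cycles.} Consider the hexagon to the right of the vertical edge on level $d$ in column $y$, and the horizontal ray going left from its centre. The number $\eta_{P^\gamma}(d,y)-\eta_P(d,y)$ counts upward minus downward crossings of this ray by $\gamma$. It equals $-\varepsilon(\gamma)$ if the hexagon lies inside $\gamma$, and $0$ otherwise.

By \eqref{eq:eta}, $P^\gamma>P$ if $\varepsilon(\gamma)=1$, and $P^\gamma<P$ if $\varepsilon(\gamma)=-1$. Likewise $Q\ge P$ if all cycles in \eqref{eq:sum} have sign $1$, and $Q\le P$ if all have sign $-1$. Moreover $f(Q)-f(P)=\sum_\gamma\delta_f(\gamma)$. Hence $P$ is the greatest $f$-optimal family exactly when $\delta_f(\gamma)\le-1$ for its cycles of sign $1$ and $\delta_f(\gamma)\le0$ for its cycles of sign $-1$. Equivalently,
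\begin{equation}\label{eq:greatest}
2\delta_f(\gamma)+\varepsilon(\gamma)<0\quad\text{for all cycles $\gamma$ of $P$.}
\end{equation}
In the same way, $P$ is the least $g$-optimal family exactly when
\begin{equation}\label{eq:least}
2\delta_g(\gamma)-\varepsilon(\gamma)<0\quad\text{for all cycles $\gamma$ of $P$.}
\end{equation}

\emph{Step 2: $\delta_{\partial P}(\gamma)=\varepsilon(\gamma)$.} The direction of $\gamma$ turns by $\pm60^\circ$ at each vertex, and by $\varepsilon(\gamma)\cdot360^\circ$ in total. So $\varepsilon(\gamma)$ is the number of counterclockwise passages of this direction through ``straight down'', minus the number of clockwise passages.

The cycle points straight down exactly on the edges of the points $u\in P\setminus P^\gamma$. It arrives there along the reversed step by which $P$ leaves $u$, and continues along the reversed step by which $P$ enters $u$. If $u$ is a corner, the three directions are down-right, down, down-left, which is a clockwise passage. An elbow gives a counterclockwise passage. If $P$ goes straight through $u$, the first and third directions agree and there is no passage.

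Thus $\varepsilon(\gamma)$ is the number of elbows minus the number of corners of $P$ that do not lie on $P^\gamma$. Since $\partial P$ is supported on $P$, this number is $\delta_{\partial P}(\gamma)$.

For $g=f+\partial P$ we obtain $\delta_g=\delta_f+\varepsilon$, so \eqref{eq:greatest} and \eqref{eq:least} coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Assume i). By Theorem \ref{thm:main}, $\n=\m+\partial P$ for the greatest $\m$-optimal family $P$. By Lemma \ref{lem:reverse}, $P$ is the least $\n$-optimal family. This proves ii) and the formula for $\m$.

Assume ii). By Lemma \ref{lem:opt} c), $\m=\n-\partial Q$ is a multisegment. By Lemma \ref{lem:reverse}, $Q$ is the greatest $\m$-optimal family, so $\n=\Phi(\m,\ml)$ and i) holds. Furthermore, the last corner $(x,b_i)$ of $Q_i$ is a point of $\n$. If $P\ge Q$, then $P_i$ passes through this point and has no east step north of row $x$. This proves iii).

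Finally, iii) leaves only finitely many optimal families, and their minimum is optimal by Lemma \ref{lem:opt} a). This proves ii).
\end{proof}

\subsection{Mixed RSK without Pattern Avoidance}

When the conditions of Theorem \ref{thm:inverse} hold, put $\mathcal R_\ml(\n)=\n-\partial Q$. The pairs with socle $\n$ are then exactly the pairs $(\mathcal R_\ml(\n),\ml)$. For $\sigma\in S_n$ let $\m_\sigma=\sum_i[i,\sigma(i)+n-1]$.

\begin{ex}
Draw Viennot's shadow lines of $\m_\sigma$ with the light in the southeast, starting each line on level $0$. They form a family $Q$, of some type $\ml$, whose corners are exactly the points of $\m_\sigma$. In particular $Q$ is optimal.

It is the least optimal family. Indeed, let $P\le Q$ be optimal, so that $P$ covers all of $\m_\sigma$. The corners of $Q_k$ can only be covered by $P_k$, and $Q_k$ is the least path of its type through them. So $P_k=Q_k$, and descending induction gives $P=Q$.

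Therefore $\mathcal R_\ml(\m_\sigma)$ is the set of elbows of the shadow lines, which is the input for the next step of RSK. For permutations, this recovers the socle formula of Gurevich and Lapid \cite{GL21}.
\end{ex}

Now let $\sigma$ avoid $321$, and let $(\ml_1,\ml_2)$ be one of the $n+1$ pairs of ladders that the mixed RSK maps of \cite{FiR26} attach to it. Then $\soc(\ml_1,\ml_2)=\m_\sigma$, so $\ml_1=\mathcal R_{\ml_2}(\m_\sigma)$. Thus prescribing the ends of the shadow lines takes the place of mixing two orientations, and it needs no pattern avoidance.

\begin{ex}
Let $\sigma=321$, so $\m_\sigma=[1,5]+[2,4]+[3,3]$, and let $\ml=[a,b]$ with $1\le a\le3\le b\le5$. If $a+b<6$, no path of type $\ml$ meets $\m_\sigma$. All paths are then optimal, and $\mathcal R_\ml(\m_\sigma)$ is undefined. If $a+b\ge6$, every optimal path contains $[6-b,b]$, so it is defined. For instance,
\[
\mathcal R_{[2,5]}(\m_\sigma)=[1,4]+[3,3],\qquad\mathcal R_{[3,5]}(\m_\sigma)=[1,4]+[2,3].
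\]
Single segments already give six preimages. So the count $n+1$ of \cite{FiR26} does not persist in this generality.
\end{ex}

\end{document}
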